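\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qq}{\mathbf{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gnmp}{\mathcal{G}(n,m,p)}
\newcommand{\Gnp}{\mathcal{G}(n,\mathbf{p})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Normal approximation for clique counts\\ in random intersection graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

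\begin{document}
\maketitle

\begin{abstract}
Rybarczyk and Serafin recently determined when the number of $r$-cliques in a random intersection graph is asymptotically normal, and bounded the rate of convergence in the Kolmogorov and Wasserstein metrics. We give a short proof of their theorem, with an improved rate, and of their variance estimate. We treat the clique count as an increasing function of the independent links between vertices and attributes. Stein's method then leads to a single sum of nonnegative terms, which is bounded by direct counting.
\end{abstract}
\noindent\emph{MSC2020 subject classification}: Primary 05C80, 60F05.

\section{Introduction}

In the random intersection graph $\Gnmp$ of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS}, vertices choose attributes at random and are adjacent when they have one in common. A single attribute may create many edges. A subgraph can therefore arise in many ways, described by its clique covers, and the most likely way changes with the parameters.

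For the binomial random graph $\Gnp$, Ruci\'nski \cite{Ruc} characterized the asymptotic normality of subgraph counts. Rates of convergence are due to Barbour, Karo\'nski and Ruci\'nski \cite{BKR} in the Wasserstein metric and to Privault and Serafin \cite{PSbej} in the Kolmogorov metric; see also \cite{ERTZ}. For $\Gnmp$, Dong and Hu \cite{DH} treated triangles in part of the sparse range. Rybarczyk and Serafin then treated edges \cite{Edges} and cliques of any fixed size \cite{Cliques}.

The proof in \cite{Cliques} is the only one we know of for general cliques. It regards the count as a $U$-statistic of the vertices and applies a bound from \cite{Edges}, which rests on the Malliavin calculus of \cite{PSejp}. This produces alternating sums of subgraph probabilities for three families of graphs. Estimating them takes the asymptotics of \cite{Prob}, a theory of splitting, gluing and decomposing clique covers, and several separate cancellation arguments.

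Here we work with the $nm$ individual choices of attributes. The clique count is increasing in each of them, and two cliques interact only when one choice is pivotal for both. No cancellation is then needed, and all intersection patterns are handled together, by one count for $mp^2\le1$ and one for $mp^2\ge1$. The only results we quote are the textbook bounds for Stein's equation and Harris's inequality.

Several ingredients are borrowed. Lemma~\ref{lem:stein} combines Chatterjee's resampling method \cite{Cha} with the monotonicity argument of Shao and Zhang \cite{SZ19}. It is a variant, for increasing functions, of bounds in \cite{ERTZ,SZ25}. Summing over overlapping copies one at a time is standard for $\Gnp$ \cite{BKR,JLR}, and our witnesses are labelled versions of the clique covers of \cite{KSS}. The short argument for necessity is that of \cite{Cliques}, where it is adapted from \cite{MNS}. Our contribution is the reduction to chains in Section~\ref{sec:chains} and their enumeration in Section~\ref{sec:prob}.

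We write $a\lesssim b$, $b\gtrsim a$ or $a=O(b)$ if $a\le Cb$ with $C$ depending only on the clique size, and $a\asymp b$ if $a\lesssim b\lesssim a$. A \emph{pair} is a set of two vertices.

\section{Main results and discussion}

Let $\V$ be a set of $n$ vertices and $\A=\{1,\dots,m\}$ a set of attributes. Each vertex chooses each attribute with probability $p$, all choices being independent. The edges of $\Gnmp$ are the pairs with a common attribute. Fix $r\ge2$ and let $X=X_n^{(r)}$ be the number of cliques on $r$ vertices. Denote by $\pp=1-(1-p^2)^m$ the edge probability and by $\qq$ the probability that a given $r$-set is a clique. Put
\[
\sigma^2=\Var[X],\qquad W=\frac{X-\E[X]}{\sigma},\qquad \Psi=(n^r\qq)\wedge(n^2\pp).
\]
Throughout the paper we assume that
\begin{equation}\label{eq:ass}
n\ge r,\qquad 0<p\le\tfrac12,\qquad mp^3\le1.
\end{equation}
The first result is the variance estimate of \cite[Theorem 2.1]{Cliques}.

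\begin{theorem}\label{thm:var}
Under \eqref{eq:ass},
\[
\sigma^2\asymp\frac{(n^r\qq)^2}{\Psi}(1-\pp)+n^{2r-1}\Big(\frac{\qq}{\pp}\Big)^2mp^3(1-\pp)^2.
\]
\end{theorem}

Let $\NN$ be a standard normal variable. We write $d_{K/W}(W,\NN)$ for the larger of the Kolmogorov and Wasserstein distances. It is the supremum of $|\E[h(W)]-\E[h(\NN)]|$ over all $h$ that are $1$-Lipschitz or of the form $\mathbf 1_{(-\infty,z]}$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:ass},
\begin{align}
d_{K/W}(W,\NN)&\lesssim\Big(\frac1{(1-\pp)\Psi}+\frac{mp^3}{n}+\frac1{nmp}\Big)^{1/2},\label{eq:main}\\
d_{K/W}(W,\NN)&\lesssim\Big(\frac1{(1-\pp)\Psi}\Big)^{1/4}.\label{eq:main2}
\end{align}
If $m=m(n)$ and $p=p(n)$ satisfy \eqref{eq:ass}, then $W$ converges in distribution to $\NN$ if and only if $(1-\pp)\Psi\to\infty$.
\end{theorem}

This contains the main theorem of \cite{Cliques}. That theorem assumes $mp^3\le c_r$ for a sufficiently small constant $c_r$, and states the bounds for large $n$ and $m$. Our conditions on $p$ hold whenever $mp^3\le1/8$, and also whenever $mp^3\le1$ and $m\ge8$. Moreover, the bound in \cite{Cliques} has $1/n$ where \eqref{eq:main} has $mp^3/n$. For example, when $mp^2=1$ and $m\ge n^2$, the rate improves from $n^{-1/2}$ to $n^{-1}$, which is the rate known for $\Gnp$.

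The proofs are organized around the quantities
\[
M=n^r\qq(1-\pp),\qquad
\Delta=1+n^{r-2}\,\frac{\qq}{\pp}+n^{r-1}\,\frac{\qq}{\pp^2}\,mp^3(1-\pp).
\]
In Section~\ref{sec:prelim} we define a sum $\Sigma_L$ over chains of $L+1$ cliques and show that $\sigma^2\lesssim\Sigma_1$ and $d_{K/W}(W,\NN)\lesssim\sqrt{\Sigma_3}/\sigma^2$. In Section~\ref{sec:prob} we prove that $\Sigma_L\lesssim M\Delta^L$. Section~\ref{sec:var} adds the bound $\sigma^2\gtrsim M\Delta$, which gives Theorem~\ref{thm:var}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda=mp^2$. We will freely use the estimates
\begin{equation}\label{eq:basic}
\pp\asymp\lambda\wedge1,\qquad 1-\pp\asymp e^{-\lambda},\qquad \pp^{\binom r2}\le\qq\le\pp.
\end{equation}
The first two follow from \eqref{eq:ass}. The lower bound on $\qq$ is Harris's inequality: increasing events determined by independent Bernoulli variables are positively correlated \cite[Theorem 2.12]{JLR}.

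We call the elements of $\V\times\A$ \emph{links}, and order them linearly so that $(v,a)<(w,b)$ whenever $a<b$. A \emph{configuration} is an element $\zeta$ of $\{0,1\}^{\V\times\A}$. An attribute $a$ \emph{covers} a set $C\subseteq\V$ in $\zeta$ if $\zeta=1$ on $C\times\{a\}$. An $r$-set $S$ is a clique in $\zeta$ if each of its pairs is covered by some attribute, and $I_S(\zeta)$ is the indicator of this. Thus $X=X(\xi)=\sum_SI_S(\xi)$, where $\xi$ has independent Bernoulli$(p)$ coordinates.

For a function $F$ of a configuration, $D_xF(\zeta)$ is the value of $F$ with $\zeta_x$ set to $1$ minus its value with $\zeta_x$ set to $0$. It does not depend on $\zeta_x$. We have $D_xI_S(\zeta)\in\{0,1\}$, and we call $x$ \emph{pivotal} for $S$ in $\zeta$ if the value is $1$. The next fact restates this definition.

\begin{fact}\label{fact:piv}
The link $x=(v,a)$ is pivotal for $S$ in $\zeta$ if and only if, once $\zeta_x$ is set to $1$, the set $S$ is a clique and some pair $e$ with $v\in e\subseteq S$ is covered by $a$ and by no other attribute.
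\end{fact}

\subsection{Stein's method for increasing functions}

Let $\omega=(\omega_x)$ be independent random elements indexed by the links, and let $\omega'$ be an independent copy of $\omega$. We obtain $\omega^x$, $\omega^{>x}$ and $\omega^{\ge x}$ from $\omega$ by replacing $\omega_y$ with $\omega'_y$ for $y=x$, for $y>x$ and for $y\ge x$, respectively. For bounded functions $F$ and $H$,
\begin{equation}\label{eq:cov}
\Cov\big(F(\omega),H(\omega)\big)=\frac12\sum_x\E\Big[\big(F(\omega)-F(\omega^x)\big)\big(H(\omega^{>x})-H(\omega^{\ge x})\big)\Big].
\end{equation}
Indeed, the covariance is $\E[F(\omega)(H(\omega)-H(\omega'))]$, which telescopes into the terms $\E[F(\omega)(H(\omega^{>x})-H(\omega^{\ge x}))]$. Exchanging $\omega_x$ and $\omega'_x$ turns $F(\omega)$ into $F(\omega^x)$ and changes the sign of the second factor. Averaging the two forms gives \eqref{eq:cov}.

Let $\xi'$ be an independent copy of $\xi$. For $j\in\{0,1\}$ define
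\[
\chi_{x,j}=\mathbf 1\{\xi_x=j,\ \xi'_x=1-j\},\qquad
T_j=\sum_x\chi_{x,j}\,D_xX(\xi)\,D_xX(\xi^{>x}).
\]

\begin{lemma}\label{lem:stein}
We have $\E[T_0]=\E[T_1]=\sigma^2$ and
\[
d_{K/W}(W,\NN)\le\frac5{\sigma^2}\max_j\sqrt{\Var[T_j]}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a nondecreasing function with primitive $G$. By \eqref{eq:cov},
\[
\sigma\,\E[WG(W)]=\sum_x\E\Big[\tfrac12(\xi_x-\xi'_x)^2\,D_x[G(W)](\xi)\,D_xX(\xi^{>x})\Big].
\]
The last two factors do not depend on $(\xi_x,\xi'_x)$. Hence $\frac12(\xi_x-\xi'_x)^2$ may be replaced by $\chi_{x,0}$ or by $\chi_{x,1}$, which have the same mean $p(1-p)$. Now $D_x[G(W)]$ is the integral of $\phi$ over an interval of length $D_xX/\sigma$. The point $W$ is its left end if $\xi_x=0$ and its right end if $\xi_x=1$. Since $D_xX\ge0$, we get
\[
\E[\phi(W)T_0]\le\sigma^2\,\E[WG(W)]\le\E[\phi(W)T_1].
\]
For $\phi\equiv1$ both inequalities are equalities, so $\E[T_j]=\sigma^2$. For general $\phi$, the Cauchy--Schwarz inequality then gives
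\begin{equation}\label{eq:convex}
\big|\E[WG(W)-\phi(W)]\big|\le\frac{\|\phi(W)\|_2}{\sigma^2}\max_j\sqrt{\Var[T_j]}.
\end{equation}

Let $g$ be the bounded solution of Stein's equation $g'(w)-wg(w)=h(w)-\E[h(\NN)]$. We use its standard properties \cite[Lemmas 2.3 and 2.4]{CGS}. If $h=\mathbf 1_{(-\infty,z]}$, then $wg(w)$ is nondecreasing and $|wg(w)|\le1$; in this case put $\phi_1(w)=wg(w)$ and $\phi_2=\E[h(\NN)]-h$. If $h$ is $1$-Lipschitz, then $|g'|\le1$ and $g'$ is $2$-Lipschitz; in this case put $\phi_1(w)=g'(w)+2w$ and $\phi_2(w)=2w$. In both cases $g'=\phi_1-\phi_2$, the functions $\phi_1,\phi_2$ are nondecreasing, and $\|\phi_1(W)\|_2+\|\phi_2(W)\|_2\le5$. It remains to apply \eqref{eq:convex} to each of them.
\end{proof}

\subsection{Chains of cliques}\label{sec:chains}

Let $\xi^{(1)},\dots,\xi^{(4)}$ be independent copies of $\xi$ and let $\eta$ be their coordinatewise maximum. The coordinates of $\eta$ are independent, and $\pr(\eta_x=1)\le4p$. A \emph{mixture} is a configuration that reads each coordinate from one of the four copies, the copy being prescribed deterministically for each link. Every mixture is at most $\eta$.

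\begin{definition}
Let $L\in\{1,3\}$. A \emph{chain} $\gamma$ of length $L$ consists of $r$-sets $S_0,\dots,S_L$ and, for $1\le i\le L$, an attribute $a_i$ and pairs $e_i\subseteq S_{i-1}$, $f_i\subseteq S_i$ with $e_i\cap f_i\ne\emptyset$. Repetitions are allowed everywhere.

Mixtures $\zeta^{(0)},\dots,\zeta^{(L)}$ are \emph{admissible} for $\gamma$ if, for each $i$, the mixtures $\zeta^{(i-1)}$ and $\zeta^{(i)}$ read from different copies at every link $(v,b)$ with $b>a_i$. Given such mixtures, $\gamma$ \emph{occurs} if for all $i$:
\begin{itemize}
\item[(C1)] $S_i$ is a clique in $\eta$;
\item[(C2)] $a_i$ covers $e_i\cup f_i$ in $\eta$;
\item[(C3)] no attribute outside $\{a_1,\dots,a_L\}$ covers $e_i$ in $\zeta^{(i-1)}$ or $f_i$ in $\zeta^{(i)}$.
\end{itemize}
Let $\pi(\gamma)$ be the probability that $\gamma$ occurs, maximized over admissible mixtures. Let $\Sigma_L$ be the sum of $\pi(\gamma)$ over all chains of length $L$.
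\end{definition}

\begin{lemma}\label{lem:reduction}
We have $\sigma^2\lesssim\Sigma_1$ and $\Var[T_j]\lesssim\Sigma_3$ for $j=0,1$.
\end{lemma}

\begin{proof}
Take $\xi=\xi^{(1)}$ and $\xi'=\xi^{(2)}$, and put $\omega_x=(\xi^{(1)}_x,\xi^{(2)}_x)$ and $\omega'_x=(\xi^{(3)}_x,\xi^{(4)}_x)$. Then $T_j=\sum_\alpha t_\alpha(\omega)$, where $\alpha=(x,S,S')$ and
\[
t_\alpha(\omega)=\chi_{x,j}\,D_xI_S(\xi)\,D_xI_{S'}(\xi^{>x})\in\{0,1\}.
\]
Suppose that $t_\alpha(\omega)=1$ and $x=(v,a)$. Then $\eta_x=1$, and Fact~\ref{fact:piv} gives pairs $e,f$ containing $v$ such that the chain $(S,S';a,e,f)$ occurs with the mixtures $\xi,\xi^{>x}$. A chain leaves at most two possibilities for $v$, so $\sigma^2=\E[T_j]\le2\Sigma_1$.

For the variance we apply \eqref{eq:cov} once more and obtain
\begin{equation}\label{eq:varT}
\Var[T_j]\le\sum_{y,\alpha,\beta}\pr\big(t_\alpha(\omega)\ne t_\alpha(\omega^y),\ t_\beta(\omega^{>y})\ne t_\beta(\omega^{\ge y})\big).
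\end{equation}
Fix $y$, $\alpha=(x,S,S')$ and $\beta=(z,R,R')$. The four differences in $t_\alpha(\omega)$ and $t_\beta(\omega^{>y})$ are evaluated at four mixtures. We assign these to $S,S',R,R'$, which are treated as separate entries even if some coincide. The first two mixtures read from different copies at all links after $x$, and the last two do so after $z$. After $y$, the first two read from copies $1,2$ and the last two from copies $3,4$.

Say that a link \emph{touches} one of the four sets if it is pivotal for that set in some configuration $\zeta\le\eta$ which agrees with the assigned mixture outside $\{x,y,z\}$. Suppose that $t_\alpha(\omega)\ne t_\alpha(\omega^y)$. Then $\omega_y\ne\omega'_y$, so $\eta_y=1$. One of the two values of $t_\alpha$ is $1$, so $\eta_x=1$ and $x$ touches both $S$ and $S'$. Furthermore, $y$ touches $S$ or $S'$. This is clear if $y=x$. Otherwise, changing the coordinate $y$ changes $D_xI_S$ or $D_xI_{S'}$. As $D_yD_x=D_xD_y$, the link $y$ is then pivotal for that set for one of the two values of the coordinate $x$. The same reasoning applies to $\beta$.

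Write $(x_1,x_2,x_3)=(x,y,z)$ and $x_i=(v_i,a_i)$. On the event in \eqref{eq:varT}, we can thus order $S,S'$ as $S_0,S_1$ and $R,R'$ as $S_2,S_3$ so that, for $i=1,2,3$,
\[
\eta_{x_i}=1\quad\text{and}\quad x_i\text{ touches both }S_{i-1}\text{ and }S_i.
\]
For each of the four orderings, the assigned mixtures are admissible. Fact~\ref{fact:piv} supplies pairs $e_i,f_i$ containing $v_i$ for which (C1)--(C3) hold. Take a union bound over the orderings and the pairs. A given chain arises at most $4\cdot2^3$ times in total, so $\Var[T_j]\le32\,\Sigma_3$.
\end{proof}

\section{Clique and chain probabilities}\label{sec:prob}

The aim of this section is the following estimate.

\begin{lemma}\label{lem:chains}
For $L\in\{1,3\}$ we have $\Sigma_L\lesssim M\Delta^L$.
\end{lemma}

For $mp^2\le1$ we will discard condition (C3), and for $mp^2\ge1$ we will discard (C1). We begin with a lower bound that is needed both here and in Section~\ref{sec:var}.

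\subsection{A single clique}

\begin{lemma}\label{lem:lower}
Fix an $r$-set $S$ and a pair $e\subseteq S$. Let $\mathcal E_a$ be the event that $a$ covers $e$ in $\xi$ and no other attribute does. Then
\[
\pr(I_S=1,\ \mathcal E_a)\gtrsim p^2(1-\pp)\big(p^{r-2}+\pp^{\binom r2-1}\big).
\]
\end{lemma}

\begin{proof}
We have $\pr(\mathcal E_a)\ge p^2(1-\pp)$. Condition on $\mathcal E_a$; the attributes remain independent. The attribute $a$ covers $S$ with probability $p^{r-2}$. This suffices if $m\le\binom r2$, since then $\pp^{\binom r2-1}\lesssim p^{r(r-1)-2}\le p^{r-2}$.

If $m>\binom r2$, give each pair $f\ne e$ of $S$ its own set of $\lfloor(m-1)/\binom r2\rfloor\asymp m$ attributes other than $a$. Each of them covers $f$ with conditional probability at least $p^2(1-p)$, as it may cover $f$ and miss a vertex of $e\setminus f$. So each $f$ is covered by one of its own attributes with probability $\gtrsim\pp$, and these events are independent.
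\end{proof}

\subsection{Case $mp^2\le1$}

Put $Q=(mp^r)\vee\lambda^{\binom r2}$ and define $\rho\in[\lambda,1]$ by $\rho^{\binom r2}=Q$. Then
\begin{equation}\label{eq:rho}
mp^k\le\rho^{\binom k2}\qquad\text{for }2\le k\le r,
\end{equation}
because $mp^k\rho^{-\binom k2}$ is log-convex in $k$ and is at most $1$ for $k=2$ and $k=r$.

A \emph{witness} on an $r$-set $S$ is a union $B$ of at most $\binom r2+2$ sets $e\times\{a\}$, where $e$ is a pair of $S$ and $a\in\A$, in which every pair of $S$ is used. Note that $B$ determines $S$ and that $|B|\le2r^2$. Sums over $B$ run over all witnesses on all $r$-sets.

\begin{lemma}\label{lem:witness}
Let $mp^2\le1$. Then $\qq\asymp Q$ and $\sum_Bp^{|B|}\lesssim M$. Moreover, for every set $U$ of at most $6r^2$ links,
\[
\sum_{B:\,B\cap U\ne\emptyset}p^{|B\setminus U|}\lesssim\Delta.
\]
\end{lemma}

\begin{proof}
Call a vertex or an attribute \emph{old} if it appears in $U$. For a witness $B$ on $S$, let $j$ be the number of old vertices of $S$. Let $k$ be the number of vertices of $S$ that are old or are linked in $B$ to an old attribute. We claim that the sum of $p^{|B\setminus U|}$ over the witnesses with given $j$ and $k$ is $O(u(j,k))$, where
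\[
u(j,k)=n^{r-j}\,p^{k-j}\,\rho^{\binom r2-\binom k2}.
\]
There are $O(n^{r-j})$ choices of $S$. There are then $O(1)$ choices of the part of $B$ that uses old attributes, and this part has at least $k-j$ links outside $U$. The rest of $B$ is a union of sets $C_l\times\{b_l\}$ with distinct new attributes $b_l$ and $2\le|C_l|\le r$. There are $O(1)$ choices of the sets $C_l$, and together they contain every pair of $S$ that does not lie within the $k$ vertices above. By \eqref{eq:rho}, summing over the $b_l$ gives at most
\[
\prod_lmp^{|C_l|}\le\rho^{\sum_l\binom{|C_l|}2}\le\rho^{\binom r2-\binom k2}.
\]
This proves the claim.

For $U=\emptyset$ we have $j=k=0$. Every clique has a witness on which $\xi=1$, so $\binom nr\qq\le\sum_Bp^{|B|}\lesssim n^rQ$. Summing Lemma~\ref{lem:lower} over the disjoint events $\mathcal E_a$ gives $\qq\gtrsim Q$. Since $\pp\asymp\lambda$ and $1-\pp\asymp1$, the first two assertions follow, and
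\[
\Delta\asymp1+\frac{n^{r-2}Q}{\lambda}+\frac{n^{r-1}Q}{mp}.
\]

If $B$ meets $U$, then it has an old vertex and an old attribute, so $j\ge1$ and $k\ge2$. Also $j\le k\le r$. Thus $(j,k)$ lies in the convex hull of $(r,r)$, $(2,2)$, $(1,2)$ and $(1,r)$. As $\rho\le1$, the function $\log u$ is convex, and it is enough to check these four points:
\[
u(r,r)=1,\quad u(2,2)=\frac{n^{r-2}Q}{\rho},\quad u(1,2)=\frac{n^{r-1}pQ}{\rho},\quad u(1,r)=(np)^{r-1}.
\]
Each value is $O(\Delta)$, because $\rho\ge\lambda=mp^2$ and $Q\ge mp^r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains} for $mp^2\le1$]
If a chain satisfies (C1) and (C2), then there are witnesses $B_i$ on $S_i$ such that $\eta=1$ on each $B_i$, $e_i\times\{a_i\}\subseteq B_{i-1}$ and $f_i\times\{a_i\}\subseteq B_i$. In particular, consecutive witnesses intersect. A sequence of witnesses corresponds in this way to $O(1)$ chains. Hence
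\[
\Sigma_L\lesssim\sum_{\substack{B_0,\dots,B_L\\ B_{i-1}\cap B_i\ne\emptyset\text{ for all }i}}p^{|B_0\cup\dots\cup B_L|}.
\]
Sum over $B_L,\dots,B_1$ in turn, using Lemma~\ref{lem:witness} with $U=B_0\cup\dots\cup B_{i-1}$ for $B_i$. Each step gives a factor $O(\Delta)$, and the final sum over $B_0$ is $O(M)$.
\end{proof}

\subsection{Case $mp^2\ge1$}

\begin{proof}[Proof of Lemma~\ref{lem:chains} for $mp^2\ge1$]
Put $\tau=mp^3$, so that $p\le\tau\le1$. Now $\qq\asymp\pp\asymp1$, and therefore
\[
M\asymp n^re^{-\lambda},\qquad\Delta\asymp n^{r-2}(1+n\tau e^{-\lambda}).
\]
Call an index $i\ge1$ of a chain \emph{fresh} if $f_i\not\subseteq S_0\cup\dots\cup S_{i-1}$, and let $s$ be the number of fresh indices. The set $S_i$ brings at most $r-1$ new vertices if $i$ is fresh, and at most $r-2$ otherwise. So, for a given $s$, there are $O(n^{r+L(r-2)+s})$ choices of all the $S_i,e_i,f_i$. We fix such a choice and show that
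\begin{equation}\label{eq:attr}
\sum_{a_1,\dots,a_L}\pi(\gamma)\lesssim e^{-(s+1)\lambda}\,\tau^s.
\end{equation}
This is enough, since it gives
\[
\Sigma_L\lesssim n^re^{-\lambda}\,n^{L(r-2)}\sum_{s=0}^L(n\tau e^{-\lambda})^s\lesssim M\Delta^L.
\]

First fix the $a_i$ and admissible mixtures. For each attribute $b\notin\{a_1,\dots,a_L\}$, condition (C3) forbids at most six events. Each says that two specified variables among the independent $\xi^{(k)}_{(v,b)}$ equal $1$. Let $N_b$ be the number of distinct events among them. Two distinct ones occur together with probability at most $p^3$. By Bonferroni's inequality, all are avoided with probability at most
\[
1-N_bp^2+15p^3\le\exp(-N_bp^2+15p^3).
\]
The pair $e_1$ and the pairs $f_i$ with $i$ fresh are distinct, so the chain has at least $s+1$ distinct pairs and $N_b\ge s+1$. If $e_i=f_i$ and $b>a_i$, then by admissibility this one pair yields two distinct events, so $N_b\ge s+2$. Put
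\[
\theta_i=\begin{cases}e^{-(m-a_i)p^2/3}&\text{if }e_i=f_i,\\ 1&\text{otherwise.}\end{cases}
\]
Multiplying over $b$ and using $mp^3\le1$, we obtain
\[
\pr(\mathrm{C3})\lesssim e^{-(s+1)\lambda}\min_i\theta_i^3\le e^{-(s+1)\lambda}\prod_{i=1}^L\theta_i.
\]
Let $d_i$ be the number of links in $(e_i\cup f_i)\times\{a_i\}$ that lie in no $(e_l\cup f_l)\times\{a_l\}$ with $l<i$. Conditions (C2) and (C3) concern different attributes, so they are independent, and
\[
\pi(\gamma)\lesssim e^{-(s+1)\lambda}\prod_{i=1}^Lp^{d_i}\theta_i.
\]

The $i$th factor depends only on $a_1,\dots,a_i$. We sum it over $a_i$ with the earlier attributes fixed. The values $a_i\notin\{a_1,\dots,a_{i-1}\}$ contribute at most $mp^3=\tau$ if $e_i\ne f_i$, and at most $p^2\sum_{l\ge0}e^{-lp^2/3}=O(1)$ if $e_i=f_i$. There are at most two other values. Each contributes at most $1$, and at most $p\le\tau$ if $i$ is fresh, because then $d_i\ge1$. A fresh index has $e_i\ne f_i$, so the sum is $O(\tau)$ for fresh $i$ and $O(1)$ otherwise. Summing over $a_L,\dots,a_1$ in turn gives \eqref{eq:attr}.
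\end{proof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

Since $n^r\qq/\Psi=1\vee(n^{r-2}\qq/\pp)$, the theorem states that $\sigma^2\asymp M\Delta$. The upper bound follows from Lemmas~\ref{lem:reduction} and~\ref{lem:chains}. For the lower bound we treat separately the three terms of
\[
M\Delta=n^r\qq(1-\pp)+n^{2r-2}\,\frac{\qq^2}{\pp}(1-\pp)+n^{2r-1}\Big(\frac{\qq}{\pp}\Big)^2mp^3(1-\pp)^2.
\]

Given the choices of the vertices in $S\cap S'$, the indicators $I_S$ and $I_{S'}$ are independent and have the same conditional mean $Y$. Hence $\Cov(I_S,I_{S'})=\E[Y^2]-\qq^2\ge0$. The covariances with $S=S'$ sum to $\binom nr\qq(1-\qq)$, which gives the first term because $\qq\le\pp$.

If $S\cap S'$ contains a pair, then $Y$ vanishes unless that pair is an edge. The Cauchy--Schwarz inequality gives $\qq^2\le\pp\,\E[Y^2]$, so $\Cov(I_S,I_{S'})\ge\qq^2(1-\pp)/\pp$. There are at least $\binom nr\binom{n-2}{r-2}$ such choices of $(S,S')$, which gives the second term.

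Finally, let $x=(v,a)$ and $v\in e\subseteq S$. By Fact~\ref{fact:piv} and Lemma~\ref{lem:lower},
\[
p\,\E[D_xI_S]=\pr(\xi_x=1,\ D_xI_S=1)\ge\pr(I_S=1,\ \mathcal E_a)\gtrsim p^2(1-\pp)\frac{\qq}{\pp}.
\]
The last step uses $\qq\asymp Q$ and $\pp\asymp\lambda$ if $\lambda\le1$, and $\pp\asymp1$ otherwise. Summing over $S\ni v$ gives $\E[D_xX]\gtrsim n^{r-1}p(1-\pp)\qq/\pp$. The variables $\xi_x-p$ are orthogonal with variance $p(1-p)$, and $\Cov(X,\xi_x)=p(1-p)\E[D_xX]$. Bessel's inequality therefore yields
\[
\sigma^2\ge p(1-p)\sum_x\big(\E[D_xX]\big)^2\gtrsim nmp\,\Big(n^{r-1}p(1-\pp)\frac{\qq}{\pp}\Big)^2,
\]
which is the third term.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemmas~\ref{lem:stein}, \ref{lem:reduction} and~\ref{lem:chains}, and since $\sigma^2\gtrsim M\Delta$,
\[
d_{K/W}(W,\NN)^2\lesssim\frac{\Sigma_3}{\sigma^4}\lesssim\frac{M\Delta^3}{(M\Delta)^2}=\frac{\Delta}{M}\asymp\frac1{(1-\pp)\Psi}+\frac{mp^3}{n\pp^2}.
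\]
As $\pp^{-2}\asymp1+(mp^2)^{-2}$, this is \eqref{eq:main}.

Put $Z=(1-\pp)\Psi$. If $Z\le1$, then \eqref{eq:main2} holds because $d_{K/W}(W,\NN)\le2$. If $Z\ge1$, we use $Z\le n^2\pp\le n^2\wedge(nmp)^2$. It shows that each of the three terms in \eqref{eq:main} is at most $Z^{-1/2}$, and \eqref{eq:main2} follows. In particular, $Z\to\infty$ implies that $W$ converges in distribution to $\NN$.

Conversely, suppose that $W$ converges in distribution to $\NN$. Since $0\le X\le\binom nr$, we have
\[
-\frac{n^r\qq}{\sigma}\le W\le\frac{n^r(1-\qq)}{\sigma}.
\]
The normal law is unbounded in both directions, so $n^r\big(\qq\wedge(1-\qq)\big)/\sigma\to\infty$. By the union bound, $1-\qq\le\binom r2(1-\pp)$, and hence $\qq\wedge(1-\qq)\le2\qq(1-\qq)\lesssim\qq(1-\pp)$. Thus $M/\sigma\to\infty$. Since $M^2/\sigma^2\lesssim M/\Delta\le Z$, we conclude that $Z\to\infty$.\qed

\end{document}
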